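\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A multiplicative random model for the Paley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mrazovi\'c modelled the quadratic character modulo a prime $N$ by a random sign function which is multiplicative on the first $c\log N\log\log N$ integers and independent elsewhere. We study the sum graph of a random sign function which is multiplicative on all of $[1,N]$. With high probability it has cliques of size $(2-o(1))\log_2N$, and every clique of size $(2+\epsilon)\log_2N$ contains a member of a small family of exceptional sets, fixed in advance. Consequently the clique number is $(2+o(1))\log_2N$ once a vanishing proportion of the edges is deleted at random, and also on a suitable fixed set of $N^{1-o(1)}$ vertices. The main step is a multiplicative analogue of Freiman's lemma.
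\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The Paley sum graph modulo a prime $N$ joins two residues when their sum is a quadratic residue. Its clique number is expected to be $(2+o(1))\log N$ for most primes, where logarithms are to base $2$. The known upper bounds are far larger. Hanson and Petridis \cite{HP} improved the classical bound $\sqrt N$ by a constant factor for the difference graph, and Cochrane \cite{Co} has recently obtained $O(N^{2/5})$.

The evidence for the constant $2$ comes from random models. Green \cite{Gr} and Green and Morris \cite{GM} replaced the quadratic character by independent signs, and the latter paper shows that the clique number is then $(2+o(1))\log N$. Sparser graphs and other groups are treated in \cite{AP,CDM,CFPY}. Independent signs ignore multiplicativity, which is known to matter: it produces cliques of size $\Omega(\log N\log\log\log N)$ for infinitely many primes \cite{GR}, and of size $\Omega(\log N\log\log N)$ under the generalized Riemann hypothesis \cite{Mo}.

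Mrazovi\'c \cite{Mr} reconciled these two facts in a model which is multiplicative on $[1,c\log N\log\log N]$ and has independent signs at all other residues. A character, however, is multiplicative everywhere. One would like to know whether the remaining multiplicative relations change the prediction, and this is the question we address.

\begin{definition}
Let $Q\geq1$. Choose independent uniform signs $f(q)$ for the primes $q\leq Q$, and $f(q^j)$ for all primes $q>Q$ and all $j\geq1$. Put $f(q^j)=f(q)^j$ for $q\leq Q$, and extend $f$ to a multiplicative function on the positive integers. Identify $\mathbb Z/N\mathbb Z$ with $[1,N]$, and let $x\oplus y\in[1,N]$ represent $x+y$. The graph $\Gamma_f$ joins distinct $x,y\in\mathbb Z/N\mathbb Z$ when $f(x\oplus y)=1$.
\end{definition}

Thus $f$ agrees with a completely multiplicative function except on multiples of $q^2$ with $q>Q$, which have density $O(1/Q)$. On $[1,Q]$ it is the function of \cite{Mr}. It uses only $O(N/\log N)$ random bits, and its values at distinct sums need not be independent. Counting sets according to the size of their sumset, as in \cite{Gr,GM,Mr}, therefore no longer bounds the probability of a clique.

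Our main result is that the threshold remains at $2\log N$, apart from a small family of possible exceptions.

\begin{theorem}\label{T:main}
Fix $0<\epsilon<1$, and let $Q\leq2^{(\log N)^{0.9}}$. There is a family $\mathcal E$ of subsets of $\mathbb Z/N\mathbb Z$ of size $\lceil\frac\epsilon2\log N\rceil$, depending only on $N$ and $\epsilon$, with
$$|\mathcal E|\leq2^{O_\epsilon((\log N)^{1.99})},$$
such that the following statements hold with probability $1-o(1)$.
\begin{enumerate}
\item $\Gamma_f$ has a clique with at least $(2-\epsilon)\log N$ vertices.
\item Every clique of $\Gamma_f$ with at least $(2+\epsilon)\log N$ vertices contains a member of $\mathcal E$.
\end{enumerate}
\end{theorem}

There are $2^{\Theta_\epsilon((\log N)^2)}$ sets of this size in all. The family $\mathcal E$ is small enough to be destroyed by a slight perturbation of the graph. We write $\omega$ for the clique number.

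\begin{theorem}\label{T:thin}
Let $Q$ be as above and let $\eta=(\log N)^{-1/200}$. Form $\Gamma'$ from $\Gamma_f$ either by deleting each edge independently with probability $\eta$, or by keeping each vertex independently with probability $N^{-\eta}$. Then $\omega(\Gamma')=(2+o(1))\log N$ with probability $1-o(1)$.
\end{theorem}

The vertices can also be chosen once and for all. This gives a model with both of the features found in \cite{Mr}, in which the only source of randomness is a multiplicative function.

\begin{theorem}\label{T:BC}
Let $Q=\frac12\log N\log\log N$. There are sets $V_N\subset\mathbb Z/N\mathbb Z$ of size $N^{1-o(1)}$ with the following property. Sample $f$ independently for each prime $N$, and let $\omega_N$ be the clique number of the subgraph of $\Gamma_f$ induced on $V_N$. Then almost surely $\omega_N\geq\lfloor Q/2\rfloor$ for infinitely many $N$, while $\omega_N=(2+o(1))\log N$ along a set of primes of relative density $1$.
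\end{theorem}

These results fall short of what one would like in three ways. They give no new bound for the Paley graph itself. They use the independence of $f(q^2)$ for large $q$, so the completely multiplicative model is not covered. Finally, they do not determine $\omega(\Gamma_f)$ without the perturbation. A set whose sums involve only $r$ prime powers is a clique with probability at least $2^{-r}$. Removing $\mathcal E$ therefore seems to require progress on the problem of Erd\H os and Tur\'an \cite{ET} about the number of primes dividing the sums of $k$ integers, where a lower bound $k^{1-o(1)}$ is, as far as we know, open.

The proof follows the plan of \cite{Gr}, which uses Freiman's lemma to show that an $n$-element set with $d$ free parameters has at least about $dn/2$ distinct sums. We prove that it has about $dn/2$ multiplicatively independent sums, after its intersection with a small container has been removed. The containers are built in the manner of Kleitman and Winston \cite{KW}, from an estimate for smooth sums in Section~\ref{S:independence}. That estimate uses powers of the positive semidefinite kernel behind Gallagher's larger sieve \cite{Ga}. To our knowledge, positivity of such kernels also underlies the recent progress on the Erd\H os--Tur\'an problem reported in \cite{AB}.

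The two parts of Theorem~\ref{T:main} are proved in Sections~\ref{S:upper} and~\ref{S:lower}, and the other theorems are deduced in Section~\ref{S:last}.

\section{Notation}\label{S:notation}

Throughout, $N$ is sufficiently large, and implied constants are absolute unless a subscript indicates otherwise. We put
\begin{gather*}
h=\log N,\qquad \lambda=h^{-0.01},\qquad K=N^\lambda=2^{h^{0.99}},\\
z=2^{h^{0.9}},\qquad m=\lceil h^{0.1}\rceil,\qquad w=\lceil h^{0.2}\rceil.
\end{gather*}
A prime is \emph{large} if it exceeds $z$, and hence also $Q$. An integer in $[1,N]$ has at most $m$ large prime factors, counted with multiplicity, and a product of $m$ large primes exceeds $N$. For a set $S$ of primes, a positive integer is \emph{$S$-smooth} if all its prime factors lie in $S$.

We write $x\ominus y$ for the representative of $x-y$ in $[1,N]$. For $U\subset[1,N]$, let $P(U)$ be the set of large primes which divide $u\oplus v$ or $u\ominus v$ for some distinct $u,v\in U$. Then $|P(U)|\leq2m|U|^2$. If $b\neq b'$, then $|(a\oplus b)-(a\oplus b')|$ is either $b\ominus b'$ or $b'\ominus b$. Hence, for a large prime $q$,
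\begin{equation}\label{E:star}
q\mid a\oplus b\ \text{ and }\ q\mid a\oplus b'\quad\Longrightarrow\quad q\in P(\{b,b'\}).
\end{equation}

\section{Independence}\label{S:independence}

Independence will always come from the following observation.

\begin{lemma}\label{L:fresh}
Suppose that each of the positive integers $n_1,\dots,n_r$ has a large prime factor dividing none of its predecessors. Then $f(n_1),\dots,f(n_r)$ are independent uniform signs.
\end{lemma}

\begin{proof}
Let $q$ be such a prime for $n_i$, with $q^j\,\|\,n_i$. The sign $f(q^j)$ is independent of $(f(n_1),\dots,f(n_{i-1}),f(n_i/q^j))$.
\end{proof}

A sum can fail to supply a new prime in two ways. The first is that its large prime factors have already appeared. If this happens often enough at one vertex, then there are few possibilities for that vertex. Let $D(U)$ be the set of $a\in[1,N]$ for which at least $m$ primes of $P(U)$ divide $\prod_{u\in U}(a\oplus u)$.

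\begin{lemma}\label{L:D}
If $|U|\leq3h$, then $|D(U)|\leq K$.
\end{lemma}

\begin{proof}
If $q\mid a\oplus u$, then $a$ is congruent to $-u$ or $N-u$ modulo $q$. By the Chinese remainder theorem, $m$ such congruences to distinct large prime moduli determine $a$. So $|D(U)|\leq(2|U||P(U)|)^m\leq h^{O(m)}\leq K$.
\end{proof}

The second is that the sum has no large prime factor at all. We show that smooth sums are rare between any two sets which are not too small.

\begin{proposition}\label{P:smooth}
Let $S$ be a set of at most $2z$ primes, and let $X,Y\subset[1,N]$ each have at least $K^4$ elements. Then fewer than $\delta|X||Y|$ pairs $(x,y)\in X\times Y$ have an $S$-smooth sum $x\oplus y$, where $\delta=2^{-h^{0.07}}$.
\end{proposition}

\begin{proof}
We replace $Y$ in turn by $-Y$ and by $N-Y$. It then suffices to show, for arbitrary sets of integers $X,Y$ of the stated sizes, that fewer than $\delta|X||Y|/2$ pairs have $x-y$ an $S$-smooth element of $[1,N]$.

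For $n\in\mathbb Z$ define
$$\kappa(n)=\sum_{q\in S}\ \sum_{j\geq1\colon q^j\leq N}(\log q)\,1_{q^j\mid n}.$$
Then $\kappa(0)\leq2zh$. For $n\neq0$ we have $0\leq\kappa(n)\leq\log|n|$, and the upper bound is attained when $n\in[1,N]$ is $S$-smooth. Each kernel $1_{x\equiv y\ (\mathrm{mod}\ q^j)}$ is positive semidefinite. Hence so is $\kappa(x-y)$, and by the Schur product theorem so is $\kappa(x-y)^s$ for every positive integer $s$. Take $s=\lfloor h^{0.09}/2\rfloor$ and $\tau=2^{-h^{0.08}/2}$, so that
$$\kappa(0)^s\leq K,\qquad(1-\lambda)^s\leq\tau,\qquad1/K\leq\tau.$$

Fix a power of two $R\in[K,N]$. We count the pairs in question with $R\leq x-y<2R$. Partition the real line into half-open intervals $I$ of length $R/K$, and write $X_I=X\cap I$ and $Y_I=Y\cap I$. Distinct integers $x,x'$ in the same interval satisfy
$$\kappa(x-x')\leq\log(R/K)\leq(1-\lambda)\log R.$$
If $|X_I|\geq K^2$, it follows that
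$$\sum_{x,x'\in X_I}\kappa(x-x')^s\leq\tau(\log R)^s|X_I|^2+K|X_I|\leq2\tau(\log R)^s|X_I|^2.$$
If also $|Y_J|\geq K^2$, the Cauchy--Schwarz inequality for our kernel gives
$$\sum_{x\in X_I}\sum_{y\in Y_J}\kappa(x-y)^s\leq2\tau(\log R)^s|X_I||Y_J|.$$
All terms are nonnegative, and each pair that we are counting contributes at least $(\log R)^s$. So these intervals account for at most $2\tau|X||Y|$ pairs altogether.

For a given $y$, at most $K+1$ intervals meet $y+[R,2R)$. The intervals with $|X_I|<K^2$ therefore account for at most $2K^3|Y|$ pairs. Similarly, those with $|Y_J|<K^2$ account for at most $2K^3|X|$.

There are at most $h$ values of $R$, and at most $2K|X|$ pairs with $1\leq x-y<2K$. The total is at most
$$\bigl(h(2\tau+4/K)+2/K^3\bigr)|X||Y|<\delta|X||Y|/2.\qedhere$$
\end{proof}

\section{Proof of the upper bound}\label{S:upper}

Part (2) of Theorem~\ref{T:main} rests on the following proposition. It splits any set of logarithmic size into a part lying in a small container and a part which obeys the analogue of Freiman's lemma, with $d$ in the role of the dimension.

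\begin{proposition}[Decomposition]\label{P:decomposition}
There are families $\mathcal C$ and $\mathcal B(n,d)$, for $0\leq d\leq n\leq3h$, of subsets of $[1,N]$ with the following properties.
\begin{enumerate}
\item $|\mathcal C|\leq2^{O(\lambda h^2)}$, and every $C\in\mathcal C$ has at most $K^5$ elements.
\item The members of $\mathcal B(n,d)$ have $n$ elements, and $|\mathcal B(n,d)|\leq N^d2^{O(\lambda h^2)}$.
\item Each $B\in\mathcal B(n,d)$ is a clique of $\Gamma_f$ with probability at most $2^{-dn/2+O(\lambda h^2)}$.
\item For every $A\subset[1,N]$ with $|A|\leq3h$, there is $C\in\mathcal C$ such that $A\setminus C$ belongs to some $\mathcal B(n,d)$.
\end{enumerate}
The families depend only on $N$.
\end{proposition}

We need two lemmas. The first disposes of smooth sums.

\begin{lemma}\label{L:container}
Let $S$ be a set of at most $2z$ primes. To every $F\subset[1,N]$ with $|F|\leq\lambda h$ one can assign a set $C(S,F)$ of size at most $K^5$ so that the following holds. Every $A\subset[1,N]$ with $|A|\leq3h$ has a subset $F$, of size at most $\lambda h$, such that for each $a\in B=A\setminus C(S,F)$ the sum $a\oplus b$ is $S$-smooth for fewer than $\lambda h$ elements $b\in B$.
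\end{lemma}

\begin{proof}
For $U\subset[1,N]$, let $X_U$ be the set of $x\in[1,N]$ such that $x\oplus u$ is $S$-smooth for every $u\in U$. Put $C_U=X_U$ if $|X_U|<K^4$, and otherwise put
$$C_U=\{a\in[1,N]\colon|X_{U\cup\{a\}}|\geq\delta|X_U|\}.$$
In both cases $|C_U|<K^4$, in the second by Proposition~\ref{P:smooth}. Define $C(S,F)=\bigcup_{U\subset F}C_U$. When $|F|\leq\lambda h$, this set has at most $2^{\lambda h}K^4=K^5$ elements.

Given $A$, we build $F$ greedily, starting from the empty set. For $b\in A$ let
$$\phi_F(b)=\min\{|X_U|\colon U\subset F,\ b\in X_U\}.$$
This number lies in $[1,N]$ and does not increase as $F$ grows. Suppose that some $a\in A\setminus C(S,F)$ has a smooth sum with at least $\lambda h$ elements $b\in A\setminus C(S,F)$. For one such $b$, let $U$ attain the minimum. Since $b\in X_U\setminus C_U$, we have $|X_U|\geq K^4$. Since $a\notin C_U$, we then have $|X_{U\cup\{a\}}|<\delta|X_U|$. Also $b\in X_{U\cup\{a\}}$, and so $\phi_{F\cup\{a\}}(b)<\delta\phi_F(b)$.

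Adding $a$ to $F$ therefore decreases $\sum_{b\in A}\log\phi_F(b)$ by at least $\lambda h\cdot h^{0.07}$. This sum is nonnegative and is initially at most $3h^2$. The process stops after at most $3h^{0.94}\leq\lambda h$ steps.
\end{proof}

The second lemma deals with repeated large primes. Fix $A\subset[1,N]$ with $|A|\leq3h$. Let $a\in A$, and let $V\subset A$ have at most one element. A \emph{certificate for $a$ over $V$} is a pair $(q,W)$ such that
$$W\subset A,\qquad|W|\leq3,\qquad q\in P(W\cup V),\qquad q\mid a\oplus b\ \text{ for some }b\in W.$$
We write $V\to a$ if there are $w$ such certificates with distinct primes $q$ and pairwise disjoint sets $W$.

\begin{lemma}\label{L:seed}
There is $T\subset A$ with $|T|\leq6\lambda h$ such that
\begin{enumerate}
\item $a\in D(T\cup V)$ whenever $V\to a$;
\item for every large prime $q\notin P(T)$, each residue class modulo $q$ contains fewer than $w$ elements of $A$.
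\end{enumerate}
\end{lemma}

\begin{proof}
Put each element of $A$ into $T$ independently with probability $\lambda$. By Markov's inequality, the size bound holds with probability at least $1/2$.

Suppose that $V\to a$, and fix $w$ certificates which show this. The events $W\subset T$ are independent, and the expected number that occur is at least $\lambda^3w\geq h^{0.17}$. By Chernoff's inequality, at least $m$ of them occur except with probability $\exp(-h^{0.17}/8)$. In that case $a\in D(T\cup V)$. There are $O(h^2)$ pairs $(V,a)$.

Now let $q$ be a large prime for which some residue class contains at least $w$ elements of $A$. Then $q\in P(A)$, so there are at most $h^3$ such primes. Except with probability $\exp(-h^{0.19}/8)$, two elements of this class lie in $T$, and then $q\in P(T)$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:decomposition}]
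For $T\subset[1,N]$ with $|T|\leq6\lambda h$, let $S(T)$ consist of $P(T)$ and the primes up to $z$. Then $|S(T)|\leq2z$. Let $\mathcal C$ be the family of all sets $C(S(T),F)$. There are at most $(N+1)^{7\lambda h}$ pairs $(T,F)$, which proves (1).

For each $A$ with $|A|\leq3h$, choose $T$ by Lemma~\ref{L:seed}, and then choose $F$ by Lemma~\ref{L:container} with $S=S(T)$. Put $B=A\setminus C(S,F)$ and $n=|B|$. Call distinct $a,c\in B$ \emph{linked} if both $\{a\}\to c$ and $\{c\}\to a$. A component of the resulting graph on $B$ is \emph{anchored} if it contains a vertex $a$ with $\emptyset\to a$, and \emph{free} otherwise. Let $d$ be the number of free components. We define $\mathcal B(n,d)$ to be the family of all sets $B$ obtained in this way with the given values of $n$ and $d$. Then (4) holds.

List $B$ one component at a time, taking first the anchored components and then the free components in nonincreasing order of size. Begin each anchored component with a vertex satisfying $\emptyset\to a$. Within every component, arrange that each vertex after the first is linked to an earlier one.

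By Lemma~\ref{L:seed}, every vertex other than the first vertices of the free components lies in $D(T)$, or in $D(T\cup\{c\})$ for some earlier vertex $c$. We can specify $B$ by giving $T$, the positions of those $d$ first vertices, and then the vertices in order. Lemma~\ref{L:D} gives
$$|\mathcal B(n,d)|\leq(N+1)^{6\lambda h}\,2^n\,N^d\,((n+1)K)^n\leq N^d2^{O(\lambda h^2)},$$
which is (2). For (3) we use the following claim.

\medskip
\noindent\emph{Claim.} Let $a$ lie in a free component, and let $U\subset B$ be disjoint from this component. For all but at most $2\lambda h$ elements $b\in U$, the sum $a\oplus b$ has a large prime factor which divides the sum of no other pair of distinct elements of $U\cup\{a\}$.
\medskip

Call a large prime $q$ \emph{shared} if it divides $a\oplus b$ for some $b\in U$ and also divides the sum of another pair from $U\cup\{a\}$. For each shared prime fix two such pairs. If the other pair is $\{a,b'\}$, put $W_q=\{b,b'\}$. If it is $\{c,e\}\subset U$, put $W_q=\{b,c,e\}$. Then $(q,W_q)$ is a certificate for $a$ over $\emptyset$, in the first case by \eqref{E:star}.

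As the component of $a$ is free, a maximal pairwise disjoint subfamily of the sets $W_q$ has fewer than $w$ members. Its union $Z\subset U$ has at most $3w$ elements and meets every $W_q$. At most $3wm$ large primes divide $a\oplus u$ for some $u\in Z$. Any other shared prime $q$ is of the second kind, with $b\notin Z$. It therefore satisfies
\begin{equation}\label{E:shared}
q\mid a\oplus b_q,\qquad q\mid c\oplus e_q
\end{equation}
for some $c\in Z$ and $b_q,e_q\in U\setminus\{c\}$.

Suppose that the same $c$ occurs in \eqref{E:shared} for $4mw$ primes. Any one element belongs to $\{b_q,e_q\}$ for at most $2m$ of these primes, so we can greedily select $w$ of them for which the sets $\{b_q,e_q\}$ are pairwise disjoint. Each pair $(q,\{b_q,e_q\})$ is a certificate both for $a$ over $\{c\}$ and for $c$ over $\{a\}$. So $a$ and $c$ are linked, which is impossible because they lie in different components. Hence there are at most $3wm+3w\cdot4mw\leq15mw^2$ shared primes.

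By Lemma~\ref{L:container}, for all but at most $\lambda h$ elements $b\in U$ the sum $a\oplus b$ has a prime factor outside $S(T)$. Such a prime is large, and by part (2) of Lemma~\ref{L:seed} it divides $a\oplus b$ for at most $2w$ elements $b$. The number of exceptions to the claim is thus at most
$$\lambda h+30mw^3=\lambda h+O(h^{0.7})\leq2\lambda h.$$
This proves the claim.

\medskip
Property (3) is trivial if $d=0$. Otherwise let $a_i$ be the first vertex of the $i$th free component, and let $U_i$ be the set of vertices preceding it. Our ordering of the components gives $|U_i|\geq(i-1)n/d$. Apply the claim to $(a_i,U_i)$ for $i=1,\dots,d$, and list the resulting sums in this order. The list satisfies the hypothesis of Lemma~\ref{L:fresh}, and its length is at least
$$\sum_{i=1}^d\left(\frac{(i-1)n}{d}-2\lambda h\right)=\frac{dn}2-O(\lambda h^2).$$
If $B$ is a clique, then $f$ equals $1$ at all these sums. This proves (3).
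\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:main}]
Put $t=\lceil\epsilon h/2\rceil$ and $d_0=L\lambda h/\epsilon$, where $L$ is a sufficiently large absolute constant. Let $\mathcal E$ consist of all $t$-element subsets of members of $\mathcal C$, and of members of $\mathcal B(n,d)$ with $d\leq d_0$. By Proposition~\ref{P:decomposition},
$$|\mathcal E|\leq2^{O(\lambda h^2)}\bigl(K^{5t}+N^{d_0}\bigr)\leq2^{O_\epsilon(h^{1.99})}.$$

Let $A$ be a set of size $\lceil(2+\epsilon)h\rceil$ containing no member of $\mathcal E$. Choose $C\in\mathcal C$ with $A\setminus C\in\mathcal B(n,d)$. Then $|A\cap C|<t$, so $n\geq(2+\epsilon/2)h$. In particular $n\geq t$, and therefore $d>d_0$. If $A$ is a clique, then so is $A\setminus C$. The probability that some such $A$ is a clique is consequently at most
$$\sum_{(2+\epsilon/2)h\leq n\leq3h}\ \sum_{d_0<d\leq n}N^d\,2^{-dn/2+O(\lambda h^2)}\leq2^{-\epsilon d_0h/4+O(\lambda h^2)}.$$
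For large enough $L$ this is at most $2^{-\lambda h^2}=o(1)$.
\end{proof}

\section{Proof of the lower bound}\label{S:lower}

We prove the lower bounds in Theorems~\ref{T:main} and~\ref{T:thin} together. Keep each vertex of $\Gamma_f$ with probability $\theta=N^{-o(1)}$ and each edge with probability $\rho=1-o(1)$, all independently. The values $\theta=1$ and $\rho=1$ are allowed. We show by the second moment method that with probability $1-o(1)$ the resulting graph has a clique of size $k=\lceil(2-\epsilon)h\rceil$.

The \emph{small part} of an integer is its largest divisor having no large prime factor. By \cite[Theorem 07]{HT}, there is an absolute constant $c>0$ such that, for $2\leq z\leq K\leq N$, the number of integers in $[1,N]$ whose small part exceeds $K$ is
\begin{equation}\label{E:HT}
O\bigl(N\exp(-c\log K/\log z)\bigr).
\end{equation}

Let $I$ be the set of integers in $[N/4,N/2]$, so that $|I|\geq N/5$ and $\oplus$ is ordinary addition on $I$. Call $\mathbf a\in I^k$ \emph{regular} if each sum $a_i+a_j$ with $i<j$ has small part at most $K$, and no large prime divides the sums belonging to two different pairs of indices. Each sum of a regular tuple has a large prime factor, since it exceeds $K$. In particular, the entries of a regular tuple are distinct.

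\begin{lemma}
A uniformly random $\mathbf a\in I^k$ is regular with probability $1-o(1)$.
\end{lemma}

\begin{proof}
By \eqref{E:HT}, the first condition fails with probability $O(k^2\exp(-ch^{0.09}))$. Given two different pairs of indices, fix all entries except one whose index lies only in the second pair. The first sum has at most $m$ large prime factors, and each divides the second sum with probability $O(1/z)$. So the second condition fails with probability $O(k^4m/z)$.
\end{proof}

For regular $\mathbf a$, let $R_{\mathbf a}$ be the indicator of the event that its entries form a clique in the resulting graph, and put $R=\sum_{\mathbf a}R_{\mathbf a}$. By Lemma~\ref{L:fresh}, each $R_{\mathbf a}$ has mean $\mu=\theta^k(\rho/2)^{\binom k2}$. Hence
\begin{equation}\label{E:mean}
\mathbb ER=(1-o(1))\mu|I|^k.
\end{equation}

Fix a regular $\mathbf a$. Let $\Sigma$ be the set of integers in $[1,N]$ whose small part is at most $K$ and each of whose large prime factors divides some sum of $\mathbf a$. Then
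$$|\Sigma|\leq K(k^2m+1)^m\leq K^2.$$
For $\mathbf b\in I^k$, let $l$ be the number of pairs $i<j$ with $b_i+b_j\in\Sigma$, and let $v$ be the number of indices $i$ for which $b_i$ is an entry of $\mathbf a$. If $\mathbf b$ is regular, Lemma~\ref{L:fresh} applies to the sums of $\mathbf a$ followed by the sums of $\mathbf b$ outside $\Sigma$. An edge common to the two tuples has its sum in $\Sigma$. Therefore
\begin{equation}\label{E:pair}
\mathbb E(R_{\mathbf a}R_{\mathbf b})\leq\mu^2\theta^{-v}(2/\rho)^l.
\end{equation}

We average over $\mathbf b$ by the forest argument of \cite{Mr}, which is attributed there to Eberhard. Define a graph $H$ on $\{0,1,\dots,k\}$ by joining distinct $i,j\geq1$ when $b_i+b_j\in\Sigma$, and joining $i$ to $0$ when $b_i$ is an entry of $\mathbf a$. Let $s$ be the number of edges in a maximal forest of $H$. Then $v\leq s$. A component with $r$ vertices has at most $(r-1)k/2$ edges not incident to $0$, and so $l\leq sk/2$.

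There are at most $k^{2s}$ forests with $s$ edges on this vertex set. Fix one, root each of its trees, using $0$ as a root, and expose a uniformly random $\mathbf b\in I^k$ outwards from the roots. For the forest to lie in $H$, each entry other than a root must take one of at most $K^2$ values. This has probability at most $(5K^2/N)^s$. Thus
$$\mathbb E_{\mathbf b}\,\theta^{-v}(2/\rho)^l\leq\sum_{s\geq0}\left(\frac{5k^2K^2(2/\rho)^{k/2}}{\theta N}\right)^s=1+o(1),$$
because the expression in brackets is $N^{-\epsilon/2+o(1)}$.

Together with \eqref{E:mean} and \eqref{E:pair}, this gives $\mathbb ER^2\leq(1+o(1))(\mathbb ER)^2$. By Chebyshev's inequality, $R>0$ with probability $1-o(1)$. This completes the proof of Theorem~\ref{T:main}.

\section{Proof of Theorems~\ref{T:thin} and~\ref{T:BC}}\label{S:last}

\begin{proof}[Proof of Theorem~\ref{T:thin}]
The lower bound was proved in Section~\ref{S:lower}. Fix $0<\epsilon<1$, and let $\mathcal E$ and $t=\lceil\epsilon h/2\rceil$ be as in Section~\ref{S:upper}. A given member of $\mathcal E$ is a clique of $\Gamma'$ with probability at most $(1-\eta)^{\binom t2}$ if edges are deleted, and at most $N^{-\eta t}$ if vertices are deleted. Both quantities are $2^{-\Omega_\epsilon(h^{1.995})}$, whereas $|\mathcal E|\leq2^{O_\epsilon(h^{1.99})}$. So with probability $1-o(1)$ no member of $\mathcal E$ is a clique of $\Gamma'$. Every clique of $\Gamma'$ is a clique of $\Gamma_f$, and Theorem~\ref{T:main} now shows that $\omega(\Gamma')<(2+\epsilon)h$ with probability $1-o(1)$.
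\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BC}]
Apply Theorem~\ref{T:thin} with random vertices. By averaging, we may fix sets $W_N$ of size at least $N^{1-\eta}/2$ on which $\Gamma_f$ has clique number $(2+o(1))h$, with probability $1-o(1)$ over $f$ alone. Put $V_N=W_N\cup[1,Q/2]$.

The added interval usually has a negligible effect, as we see from a fourth moment count like that in \cite{Mr}. Let $M$ be the symmetric matrix $(f(x+y))_{1\leq x,y\leq Q/2}$. A clique of size $r$ in this interval gives $\|M\|\geq r-2$. Since $f$ is completely multiplicative at the primes up to $Q$, the mean of $\operatorname{tr}M^4$ is the number of quadruples for which
$$(x_1+x_2)(x_2+x_3)(x_3+x_4)(x_4+x_1)$$
is a square. There are at most $Q^2$ choices for the square, then $Q^{o(1)}$ for the four factors by the divisor bound, and then at most $Q$ for the quadruple. By Markov's inequality, $\|M\|\leq Q^{4/5}=o(h)$ with probability $1-o(1)$.

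Hence there are numbers $\epsilon_N\to0$ such that the events
$$E_N=\{|\omega_N-2\log N|>\epsilon_N\log N\}$$
have probabilities tending to $0$. These events are independent. By the strong law of large numbers, almost surely they occur for a set of primes of relative density $0$.

On the other hand, $[1,Q/2]$ is a clique whenever $f(q)=1$ for all primes $q\leq Q$. This has probability $2^{-\pi(Q)}$, which by the prime number theorem is at least $1/N$ for large $N$. The sum of the reciprocals of the primes diverges, so by the second Borel--Cantelli lemma this almost surely happens for infinitely many $N$.
\end{proof}

\end{document}
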